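\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introthm*}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Tt}{\mathcal T}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Rig}{\mathrm{Rig}}
\newcommand{\Biperm}{\mathrm{Biperm}}
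\newcommand{\cn}{\mathrm{cn}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mach}{Mach}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Uniqueness of multiplicative infinite loop space machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a multiplicative version of the May--Thomason uniqueness theorem. On $E_\infty$-semiring spaces, and likewise on bipermutative categories, there is up to contractible choice exactly one functor to connective $E_\infty$-ring spectra whose underlying space is the additive group completion. No compatibility with the multiplication of the input is assumed. In particular, the ring spectra constructed by May and by Elmendorf--Mandell agree.

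The proof rests on a rigidity property of the forgetful functor from $E_\infty$-rings to $E_1$-rings. This property also implies that an $E_\infty$-ring is determined by its bare $\infty$-category of commutative algebras.
\end{abstract}
\maketitle

\section*{Introduction}
An \emph{infinite loop space machine} turns a space with a coherently commutative addition into a connective spectrum. There are many constructions of this kind, and one can move freely between them because of the uniqueness theorem of May and Thomason \cite{MT}: any two machines are equivalent as soon as their zeroth spaces are naturally group completions of the input. May \cite{May78} proved the corresponding statement for machines defined on permutative categories. These results are useful because their hypothesis concerns only the underlying space.

The most important inputs also carry a multiplication, and then one wants the output to be an $E_\infty$-ring spectrum. Such \emph{multiplicative} machines have been built by quite different methods: May uses operad pairs \cite{May82,May09}, Elmendorf and Mandell use multicategories \cite{EM}, and Gepner--Groth--Nikolaus use smashing localizations \cite{GGN}. It is natural to ask whether the May--Thomason theorem has a counterpart for them.

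The available uniqueness results require multiplicative data on the machine as part of their hypotheses. May \cite{May80} compares machines equipped with pairings, on the level of the homotopy category. The strongest coherent results, due to Gepner--Groth--Nikolaus and to Nikolaus \cite{Nik}, say that the additive machine has a unique (lax) symmetric monoidal structure. To apply them, one has to know that a given construction comes from such a structure on the category of \emph{all} additive inputs, and May's construction is not presented in this form. Alternatively, one can try to make the group completion map a map of $E_\infty$-semirings in one fixed sense, but this amounts to comparing the various encodings of coherent distributivity by hand. To our knowledge, it has remained open whether a multiplicative machine is determined by its underlying space, or even by its underlying spectrum. We show that it is:

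\begin{introthm*}[See Theorems~\ref{thm:rig} and~\ref{thm:biperm}]
Let $\Xx$ be the $\infty$-category of $E_\infty$-semiring spaces or the ordinary category of bipermutative categories. Consider the functors $E$ from $\Xx$ to connective $E_\infty$-ring spectra for which $\Omega^\infty E$ is equivalent, merely as a functor to spaces, to the additive group completion. The full subcategory of the functor category that they span is a contractible groupoid.
\end{introthm*}

Thus the machines of May and of Elmendorf--Mandell are uniquely equivalent on bipermutative categories (Corollary~\ref{cor:compare}). The commutativity of the inputs matters here: on associative semirings, passing to the opposite ring gives a second machine.

Our method has a second consequence. Clark and Bergman \cite{CB} determined the autoequivalences of the category of commutative algebras over an integral domain, and van Dobben de Bruyn \cite{vD} treated arbitrary base rings and schemes. We prove the analogue for ring spectra:

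\begin{introthm*}[See Theorem~\ref{thm:algebras}]
Let $R$ and $R'$ be $E_\infty$-rings. Every equivalence of $\infty$-categories $\CAlg_R\simeq\CAlg_{R'}$ is induced by a unique equivalence $R'\simeq R$. In particular, the $\infty$-category of $E_\infty$-rings has a contractible space of autoequivalences.
\end{introthm*}

\subsection*{Strategy and outline}
We follow the method by which Lenz \cite{Lenz} proved $(\infty,2)$-naturality of the Yoneda embedding. Instead of comparing two coherent constructions, he shows that a tautological functor has only one enhancement: the Yoneda lemma supplies a comparison map for an arbitrary enhancement, and a computation in an ordinary category forces this map to be invertible.

For us the tautological functor is $\Omega^\infty$, defined on connective $E_\infty$-rings. Suppose that $\Psi(B)$ is another natural ring structure on $\Omega^\infty B$. Evaluating $\Psi$ on trivial square-zero extensions makes $\Psi(B)$ act on the underlying spectrum of every connective $B$-module, so the Yoneda lemma yields a map of $E_1$-rings $\Psi(B)\to B$. Its invertibility comes down to a statement about polynomials over $\mathbb Z$. (Recovering modules from square-zero extensions goes back to Beck and Quillen, and is also used in \cite{vD}.) The new difficulty is that the comparison map is only $E_1$. We overcome it by showing that the forgetful functor from $E_\infty$-rings to $E_1$-rings is its own center, and hence has only one $E_\infty$-enhancement.

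This rigidity result is the subject of Section~\ref{sec:rigid}. Machines on semiring spaces are treated in Section~\ref{sec:spaces}, machines on bipermutative categories in Section~\ref{sec:biperm}, and categories of algebras in Section~\ref{sec:algebras}.

\subsection*{Conventions}
From now on, \emph{category} means $\infty$-category. We write $\Alg$ and $\CAlg$ for the categories of $E_1$- and $E_\infty$-ring spectra, and a superscript `cn' for connective objects. We often use that $\Omega^\infty\colon\CAlg^\cn\to\Spc$ is conservative and preserves sifted colimits. When we form spectrum-valued functors on a large category, we allow values in a larger universe, so that the functor category is presentable there.

\section{Rigidity of the forgetful functor}\label{sec:rigid}
Fix an $E_\infty$-ring $R$, and let $\Cc$ be either $\CAlg_R$ or, if $R$ is connective, $\CAlg_R^\cn$. Let $\Mm$ be the category of pairs $(B,M)$ of an object $B\in\Cc$ and a $B$-module $M$, required to be connective in the second case, and let $p\colon\Mm\to\Cc$ be the projection. We give
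\[
\Vv=\Fun(\Cc,\Spt)\qquad\text{and}\qquad\Ww=\Fun(\Mm,\Spt)
\]
the pointwise tensor products. Then $\Vv$ acts on $\Ww$ through $p^*$, which we usually omit from the notation.

The forgetful functor $O\colon\Cc\to\CAlg$ is a commutative algebra in $\Vv$. We write $V\in\Alg(\Vv)=\Fun(\Cc,\Alg)$ for its underlying $E_1$-algebra. The functor $W\colon(B,M)\mapsto M$ is a left $V$-module in $\Ww$. The goal of this section is to show that $V$ determines $O$ uniquely.

\begin{construction}\label{constr:partial}
Trivial square-zero extensions define a functor $q\colon\Mm\to\Cc$, $(B,M)\mapsto B\oplus M$, with transformations $p\to q\to p$ composing to the identity \cite[\S7.3.4]{HA}. For $\Psi\colon\Cc\to\Alg$ we set
\[
\partial\Psi(B,M)=\fib\big(\Psi(B\oplus M)\to\Psi(B)\big).
\]
This is a $\Psi$-bimodule in $\Ww$, and as such it is a retract of $q^*\Psi$. The pair $(\Psi,\partial\Psi)$ is functorial in $\Psi$, and $\partial V\simeq W$ as left $V$-modules. We use this to regard $W$ as a $V$-bimodule.
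\end{construction}

We will use the Yoneda lemma in the following form.

\begin{lemma}\label{lem:yoneda}
For every $Z\in\Vv$, the action of $V$ on $W$ induces an equivalence
\[
\Map_\Vv(Z,V)\to\Map_\Ww(Z\otimes W,W).
\]
\end{lemma}
\begin{proof}
We prove this for mapping spectra. Both sides turn colimits in $Z$ into limits, so we may assume that $Z=\Sigma^\infty_+\Map_\Cc(A,-)$ for some $A\in\Cc$. The source is then $A$.

Let $j\colon\Mm_A=\Mm\times_\Cc\Cc_{A/}\to\Mm$ be the projection. It is the left fibration classified by $\Map_\Cc(A,p(-))$, so $Z\otimes W\simeq j_!j^*W$, and the target is the endomorphism spectrum of $j^*W$. Let $i$ be the inclusion of the fiber of $\Mm_A$ over $\id_A$, which is $\Mod_A$ or $\Mod_A^\cn$. It has a right adjoint $r$, given by restriction of scalars, and $j^*W\simeq r^*U$ for the forgetful functor $U=i^*j^*W$. Since $r^*$ is left adjoint to $i^*$, restriction identifies the endomorphisms of $j^*W$ with those of $U$.

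On $\Mod_A$, the functor $U$ is corepresented by $A$. By the Yoneda lemma for exact functors, evaluation at $1\in A$ therefore identifies its endomorphism spectrum with $A$. The same holds on $\Mod_A^\cn$, since $\Mod_A$ is the stabilization of $\Mod_A^\cn$ and so has the same category of colimit-preserving functors to $\Spt$. The resulting composite $A\to A$ is the identity.
\end{proof}

In other words, $V$ is an endomorphism object of $W$ in the sense of \cite[\S4.7.1]{HA}. By the results of that section, $(V,W)$ is terminal among algebras in $\Vv$ equipped with a left action on $W$. In particular:
\begin{equation}\label{eq:compare}
\text{any equivalence $\partial\Psi\simeq W$ in $\Ww$ induces a map $\tau\colon\Psi\to V$ in $\Alg(\Vv)$,}
\end{equation}
namely the map classifying the transported left action of $\Psi$.

\begin{proposition}\label{prop:aut}
The space $\Aut(V)$ of automorphisms of $V\in\Alg(\Vv)$ is contractible.
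\end{proposition}
\begin{proof}
Write $\Aut(V,W)$ for the space of automorphisms of the pair consisting of the algebra $V$ and its left module $W$. There is a fiber sequence
\[
\Aut_V(W)\xrightarrow{\;a\;}\Aut(V,W)\xrightarrow{\;b\;}\Aut(V),
\]
and Construction~\ref{constr:partial} provides a section of $b$. It is therefore enough to prove that $b$ is nullhomotopic, and for this it is enough to find a section of $a$.

Endomorphism algebras are unique up to contractible choice, so the forgetful map $c\colon\Aut(V,W)\to\Aut_\Ww(W)$ is an equivalence. By Lemma~\ref{lem:yoneda} applied to the unit of $\Vv$, scalar multiplication identifies $\End_\Ww(W)$ with $\Omega^\infty R$. As $V$ underlies a commutative algebra, scalar multiplication factors through $\End_V(W)$. Passing to invertible components gives a section of $ca$, and hence one of $a$.
\end{proof}

Next we compute the center of $V$. We write $\Map_V$ for spaces of left module maps and $\Map_{V,V}$ for spaces of bimodule maps.

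\begin{lemma}\label{lem:center}
For every $Z\in\Vv$, forgetting the right action is an equivalence
\[
u\colon\Map_{V,V}(Z\otimes V,V)\to\Map_V(Z\otimes V,V)\simeq\Map_\Vv(Z,V).
\]
\end{lemma}
\begin{proof}
Since $V$ underlies a commutative algebra, left modules are functorially bimodules, so $u$ has a section. To find a retraction, consider the maps
\[
\lambda,\rho\colon\Map_{V,V}(Z\otimes V,V)\to\Map_V(Z\otimes W,W)
\]
given by $\lambda(h)=h\otimes_VW$ and $\rho(h)=W\otimes_Vh$. The left module map $W\otimes_Vh$ is constructed from the left module map underlying $h$, so $\rho$ factors through $u$. It thus suffices to show that $\lambda$ is an equivalence and that $\lambda\simeq\rho$.

For the first claim, consider more generally the map
\[
-\otimes_VW\colon\Map_{V,V}(N,V)\to\Map_V(N\otimes_VW,W)
\]
for a $V$-bimodule $N$ in $\Vv$. If $N$ is free, this is an equivalence by Lemma~\ref{lem:yoneda}. Every bimodule is a colimit of free ones, so it is an equivalence for all $N$, including $N=Z\otimes V$.

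For the second claim, put $Y=q^*V$. The transformation $p\to q$ gives an algebra map $\varphi\colon V\to Y$ in $\Ww$. A bimodule map $h\colon Z\otimes V\to V$ gives a map of $Y$-bimodules
\[
h_Y\colon p^*Z\otimes Y\to q^*Z\otimes Y\xrightarrow{\;q^*h\;}Y,
\]
and the naturality of $h$ along $p\to q$ gives a homotopy $h_Y\circ(Z\otimes\varphi)\simeq\varphi\circ h$ of $V$-bimodule maps. By the universal property of extension of scalars on the right, this homotopy identifies $h_Y$ with $h\otimes_VY$ as a map of $(V,Y)$-bimodules. Extending scalars on the left instead identifies $h_Y$ with $Y\otimes_Vh$ as a map of $(Y,V)$-bimodules. We conclude that
\[
h\otimes_VY\simeq Y\otimes_Vh
\]
as maps of $V$-bimodules, naturally in $h$.

Now $h\otimes_V-$ and $-\otimes_Vh$ are both natural transformations $Z\otimes(-)\to(-)$ on the category of $V$-bimodules in $\Ww$. As $W$ is a retract of $Y$, their components at $W$ are obtained from those at $Y$ by composing with the inclusion and the retraction. Hence $\lambda\simeq\rho$.
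\end{proof}

The remaining step is an Eckmann--Hilton argument using the reduced endomorphism operad of Schlank and Yanovski \cite{SY}. Ramzi \cite{Ram} obtains a uniqueness result of a similar kind for separable algebras.

\begin{theorem}\label{thm:rigid}
The space of functors $\Cc\to\CAlg$ whose underlying functor to $\Alg$ is equivalent to $V$ is contractible. That is, every such functor is equivalent to $O$ in a unique way.
\end{theorem}
\begin{proof}
Let $\Aa=\Alg(\Vv)$, with the tensor product inherited from $\Vv$. Then $\CAlg(\Aa)\simeq\CAlg(\Vv)=\Fun(\Cc,\CAlg)$ over $\Aa$. By Proposition~\ref{prop:aut}, the space in question is the fiber of the conservative functor $\CAlg(\Aa)\to\Aa$ over $V$.

By \cite[\S5.3.1, in particular Theorem~5.3.1.30]{HA}, the functor $Z\mapsto\Map_{\Aa_{V/}}(Z\otimes V,V)$ on $\Aa$ is represented by an algebra $\mathfrak Z$, and the universal map $\mathfrak Z\otimes V\to V$ also exhibits the underlying object of $\mathfrak Z$ as representing $Z\mapsto\Map_{V,V}(Z\otimes V,V)$ on $\Vv$. Lemma~\ref{lem:center} says that the composite $\mathfrak Z\to\mathfrak Z\otimes V\to V$ is an equivalence. Thus restriction is an equivalence
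\begin{equation}\label{eq:central}
\Map_{\Aa_{V/}}(Z\otimes V,V)\to\Map_\Aa(Z,V)
\end{equation}
for all $Z\in\Aa$. Let $P(n)$ be the fiber of the restriction map
\[
\Map_\Aa(V^{\otimes n},V)\to\Map_\Aa(V,V)^n
\]
over $(\id,\dots,\id)$. The unit of $\Aa$ is initial, so $P(0)$ is contractible. The map $P(n)\to P(n-1)$ is a base change of \eqref{eq:central} for $Z=V^{\otimes(n-1)}$. Hence all $P(n)$ are contractible.

Maps from a unital operad to the cocartesian operad $\Aa^\amalg$ are the same as functors from its underlying category to $\Aa$ \cite[Proposition~2.4.3.9]{HA}. So $\id_\Aa$ extends to a map $\Aa^\otimes\to\Aa^\amalg$, the object $V$ extends uniquely to a map $E_\infty\to\Aa^\amalg$, and our fiber is the space of sections of
\[
\Aa^\otimes\times_{\Aa^\amalg}E_\infty\to E_\infty.
\]
The source is an operad with contractible underlying category whose space of $n$-ary operations is $P(n)$. This map is therefore an equivalence, and its space of sections is contractible.
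\end{proof}

\section{Machines on semiring spaces}\label{sec:spaces}
In this section we take $\Cc=\CAlg^\cn$. We first check that comparison maps as in \eqref{eq:compare} are automatically invertible.

\begin{lemma}\label{lem:invertible}
Let $\Psi\colon\CAlg^\cn\to\Alg^\cn$ be a functor such that $\Omega^\infty\Psi\simeq\Omega^\infty$ as functors to pointed spaces. Then every natural map of $E_1$-rings $\tau\colon\Psi\to V$ is an equivalence.
\end{lemma}
\begin{proof}
Using the given equivalence, we view $\Omega^\infty\tau$ as an endomorphism of $\Omega^\infty$. This functor is corepresented by the free $E_\infty$-ring $\mathbb S\{x\}$, so the homotopy class of $\Omega^\infty\tau$ is given by a polynomial $t\in\pi_0\mathbb S\{x\}=\mathbb Z[x]$. It suffices to show that $t=\pm x$.

If $B$ is an ordinary commutative ring, then $\Psi(B)$ is an ordinary ring with underlying set $B$ and zero element $0$, and $\tau_B$ is evaluation of $t$. By naturality in $B$, the addition of $\Psi(B)$ is given by a polynomial $s\in\mathbb Z[x,y]$, and its unit by an integer $e$.

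For each $y\in\mathbb C$, the polynomial map $s(-,y)\colon\mathbb C\to\mathbb C$ is a translation in the additive group of $\Psi(\mathbb C)$. It is thus bijective, and so has degree one. Since $s(0,y)=y$, we get $s=\alpha(y)x+y$ for a polynomial $\alpha$ without complex zeros. Then $\alpha$ is constant, and $s(x,0)=x$ forces $s=x+y$. As $\tau_{\mathbb C}$ is additive, it follows that $t=lx$ for an integer $l$. As $\tau_{\mathbb C}$ is unital, $le=1$.
\end{proof}

\begin{theorem}\label{thm:omega}
The full subcategory of $\Fun(\CAlg^\cn,\CAlg^\cn)$ spanned by those $\Psi$ for which $\Omega^\infty\Psi\simeq\Omega^\infty$ as functors to spaces is a contractible groupoid.
\end{theorem}
\begin{proof}
Choose an equivalence $\Omega^\infty\Psi\simeq\Omega^\infty$. It carries the zero of $\Psi$ to a natural point of $\Omega^\infty$. After translating by the negative of this point, we may assume that the equivalence is pointed. It then induces an equivalence
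\begin{equation}\label{eq:fibers}
\Omega^\infty\partial\Psi\simeq\Omega^\infty W
\end{equation}
of functors from $\Mm$ to pointed spaces.

We claim that $\partial\Psi\simeq W$ in $\Ww$. The spectrum $\partial\Psi(B,M)$ is connective, being a retract of $\Psi(B\oplus M)$, so \eqref{eq:fibers} shows that $\partial\Psi(B,\Sigma^nM)$ is $n$-connective. Since $\partial\Psi(B,0)=0$, the square defining $\Sigma M$ induces a natural map of connective spectra
\[
\partial\Psi(B,M)\to\Sigma^{-1}\partial\Psi(B,\Sigma M),
\]
which is an equivalence by \eqref{eq:fibers}. We obtain natural equivalences
\[
\partial\Psi(B,M)\to\colim_n\Sigma^{-n}\partial\Psi(B,\Sigma^nM)\leftarrow\colim_n\Sigma^{-n}\Sigma^\infty\Omega^\infty\partial\Psi(B,\Sigma^nM),
\]
the second one by the Freudenthal suspension theorem. The last term depends only on the pointed functor $\Omega^\infty\partial\Psi$. The same formula holds for $W$, so the claim follows from \eqref{eq:fibers}.

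Now \eqref{eq:compare} provides a natural map of $E_1$-rings $\Psi\to V$, which is an equivalence by Lemma~\ref{lem:invertible}. By Theorem~\ref{thm:rigid}, the space of equivalences $\Psi\simeq\id$ is contractible. Finally, Lemma~\ref{lem:invertible} also shows that every endomorphism of $\id$ is invertible.
\end{proof}

Let us recall some facts from \cite{GGN}. The category of $E_\infty$-monoids has a unique closed symmetric monoidal structure for which the free functor from $\Spc$ is symmetric monoidal. Its commutative algebras form the category $\Rig$ of \emph{$E_\infty$-semiring spaces}. Group completion induces a functor
\[
(-)^\gp\colon\Rig\to\CAlg^\cn
\]
with a fully faithful right adjoint, and $\Omega^\infty X^\gp\simeq\Omega B(X,+)$ naturally in $X$. We call a functor $E\colon\Rig\to\CAlg^\cn$ a \emph{machine} if $\Omega^\infty E$ and $\Omega B(-,+)$ are equivalent as functors to spaces.

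\begin{theorem}\label{thm:rig}
The full subcategory of $\Fun(\Rig,\CAlg^\cn)$ spanned by the machines is a contractible groupoid.
\end{theorem}
\begin{proof}
As $\Omega^\infty$ is conservative, a machine inverts every map that $(-)^\gp$ inverts. It is therefore of the form $\Psi\circ(-)^\gp$. Precomposition with a localization is fully faithful for any target category. Hence $\Psi\circ(-)^\gp$ is a machine if and only if $\Omega^\infty\Psi\simeq\Omega^\infty$, and the category of machines is equivalent to the category in Theorem~\ref{thm:omega}.
\end{proof}

\begin{remark}
This covers the axiom in the form used in \cite{MT}. Suppose that $E\colon\Rig\to\CAlg^\cn$ comes with a natural map $X\to\Omega^\infty EX$ which, for each $X$ separately, is a map of additive H-spaces that group completes $\pi_0$ and localizes homology at $\pi_0X$. Then both maps in
\[
\Omega^\infty EX\to\Omega^\infty E(\Omega^\infty X^\gp)\leftarrow\Omega^\infty X^\gp
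\]
are homology equivalences of infinite loop spaces, and hence equivalences. So $E$ is a machine.
\end{remark}

\section{Machines on bipermutative categories}\label{sec:biperm}
By a \emph{bipermutative category} we mean a small ordinary one in the sense of May, called right bipermutative in \cite[\S I.2.5]{JY}. This is a symmetric bimonoidal category $(A,\oplus,\otimes)$ whose constraints are all invertible and, apart from the two symmetries and left distributivity, are identities. Write $\Biperm$ for the ordinary category of these and the strictly structure-preserving functors. We call $E\colon\Biperm\to\CAlg^\cn$ a \emph{machine} if $\Omega^\infty E$ is equivalent to $A\mapsto\Omega B(|A|,\oplus)$ as a functor to spaces.

We will reduce to Theorem~\ref{thm:rig} by comparing free objects. Let $\Bb$ be the $(2,1)$-category obtained from $\Biperm$ by adding the natural isomorphisms compatible with both monoidal structures. The free bipermutative category $F_n$ on $n$ objects is a groupoid, and
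\[
\Map_\Bb(F_n,A)\simeq(A^\simeq)^n,
\]
as one sees by applying its universal property to $A$ and to the category of isomorphisms in $A$. Let $\Tt'\subset\Bb$ be the full subcategory spanned by the $F_n$ for $n\geq0$.

Similarly, let $\Tt\subset\Rig$ be the full subcategory of free semirings on finite sets. The forgetful functor $\Rig\to\Spc$ is conservative and preserves sifted colimits. Hence $\Rig\simeq\Fun^\times(\Tt^\op,\Spc)$, and $\Rig$ is freely generated by $\Tt$ under sifted colimits \cite[\S5.5.8]{HTT}.

The description of $\Tt$ by polynomial functors in the next proof is known; compare \cite{Cra,GK}.

\begin{proposition}\label{prop:theories}
There is an equivalence $\Tt'\simeq\Tt$ that matches the free objects on one generator and is compatible with the maps from the algebraic theory of monoids given by addition.
\end{proposition}
\begin{proof}
Let $\Fin$ be the category of finite sets. Call a functor $\Fin^n\to\Fin^m$ \emph{polynomial} if each of its components is a finite coproduct of finite products of projections. Equivalences are permutations of the factors, so the $\Fin^n$ and the polynomial functors form a subcategory $\mathcal P\subset\Cat$. We identify both $\Tt^\op$ and $(\Tt')^\op$ with $\mathcal P$.

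Coproducts and products make $\Fin$ an $E_\infty$-semiring in $\Cat$, and so define a product-preserving functor $\Tt^\op\to\Cat$ \cite[\S\S7--8 and Appendix~B]{GGN}. The free semiring on $n$ generators has underlying space
\[
Q_n=\Sym\Sym\{1,\dots,n\},\qquad\text{where}\quad\Sym X=\coprod_{k\geq0}X^k_{h\Sigma_k}.
\]
This is the groupoid of finite families of objects of $\Fin^n$. The induced map $Q_n\to\Fun(\Fin^n,\Fin)^\simeq$ sends a family to the coproduct of the functors corepresented by its members. It is fully faithful by the Yoneda lemma, and its image consists of the polynomial functors. Thus $\Tt^\op\simeq\mathcal P$.

The standard skeleton of $\Fin$ is bipermutative, which gives a product-preserving functor $(\Tt')^\op\to\Cat$. Model $Q_n$ by the free permutative category on the free permutative category on $n$ objects. Forming sums of monomials then factors the above embedding as
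\[
Q_n\to F_n\to\Fun(\Fin^n,\Fin)^\simeq.
\]
To obtain $(\Tt')^\op\simeq\mathcal P$, it remains to show that $Q_n\to F_n$ is essentially surjective and full.

Consider the graph whose vertices are the formal expressions built from $0$, $1$ and $n$ variables using $\oplus$ and $\otimes$. An edge applies to a subexpression either a constraint of a symmetric bimonoidal category or the inverse of one, except that distributivity is only allowed in the expanding direction. Laplaza's second coherence theorem (\cite{Lap}, \cite[Theorem~I.4.4.3]{JY}) applies to symmetric bimonoidal categories with invertible constraints. It states that two parallel paths have the same value whenever they permute the monomials of the expansion, and the variables within those monomials, in the same way. In particular, they have the same value in $F_n$ if they induce the same isomorphism of polynomial functors.

For every expression $e$ choose a path $r_e$ to a sum of monomials, taking the empty path if $e$ already represents an object of $Q_n$. This proves essential surjectivity. Given an edge $\alpha\colon e\to e'$, there is a morphism $\pi$ of $Q_n$ such that $\pi r_e$ and $r_{e'}\alpha$ induce the same isomorphism of polynomial functors. As $\pi$ is itself represented by a path, $r_{e'}\alpha r_e^{-1}=\pi$ in $F_n$. Consequently, every zigzag of edges between objects of $Q_n$ has its value in the image of $Q_n$. The morphisms of $F_n$ are generated by the values of edges and their inverses, and two expressions name the same object of $F_n$ only if they are joined by a zigzag of edges whose values are identities. So every morphism is the value of a zigzag, which proves fullness.

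Finally, the two resulting maps from the theory of monoids to $\mathcal P\subset\Cat$ agree, since both classify the cocartesian monoidal structure on $\Fin$.
\end{proof}

\begin{construction}\label{constr:K}
By Proposition~\ref{prop:theories}, the restricted Yoneda embedding defines a functor $N\colon\Bb\to\Rig$ such that the additive $E_1$-monoid of $NA$ is $(A^\simeq,\oplus)$. Give $A_k=\Fun([k],A)$ the pointwise bipermutative structure, and put
\[
K(A)=\colim_{[k]\in\Delta^\op}(NA_k)^\gp.
\]
The colimit of the spaces $A_k^\simeq$ is the classifying space $|A|$, compatibly with finite products. Hence $K$ restricts to a machine on $\Biperm$. If $A$ is a groupoid, the simplicial object is essentially constant, so $K(A)\simeq(NA)^\gp$.
\end{construction}

\begin{theorem}\label{thm:biperm}
The full subcategory of $\Fun(\Biperm,\CAlg^\cn)$ spanned by the machines is a contractible groupoid.
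\end{theorem}
\begin{proof}
For a category $\Xx$ over $\Bb$, let $\Mach(\Xx)\subset\Fun(\Xx,\CAlg^\cn)$ be the full subcategory of those $E$ with $\Omega^\infty E\simeq\Omega^\infty K|_\Xx$. It is nonempty. Let $\Gg\subset\Bb$ be the full subcategory of groupoids. We prove in turn that $\Mach(\Xx)$ is a contractible groupoid for $\Xx=\Tt'$, $\Gg$, $\Bb$ and $\Biperm$.

\emph{Free objects.} The functor $\Omega^\infty(-)^\gp$ preserves sifted colimits, and hence so does every machine on $\Rig$. Conversely, extending an object of $\Mach(\Tt')$ along $\Tt'\simeq\Tt\subset\Rig$ by sifted colimits yields a machine. Thus $\Mach(\Tt')$ is equivalent to the category in Theorem~\ref{thm:rig}.

\emph{Groupoids.} For $A\in\Gg$, the category $\Tt'_{/A}\simeq\Tt_{/NA}$ is sifted, and its tautological diagram in $\Rig$ has colimit $NA$. So $K|_\Gg$ is left Kan extended from $\Tt'$ by sifted colimits. This property is detected by $\Omega^\infty$, so every object of $\Mach(\Gg)$ has it. The restriction $\Mach(\Gg)\to\Mach(\Tt')$ is therefore fully faithful.

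\emph{Arbitrary objects.} For $E\in\Mach(\Bb)$, consider the maps
\begin{equation}\label{eq:zigzag}
E(A)\to\colim_kE(A_k)\leftarrow\colim_kE(A_k^\simeq),
\end{equation}
which are natural in $A$ and $E$. We claim that they are equivalences. This is again detected by $\Omega^\infty$, so we may take $E=K$. The first map is an equivalence because each $A\to A_k$ has an adjoint and thus induces an equivalence on classifying spaces. The second map is
\[
\colim_k\big(N\Fun([k],A)\big)^\gp\to\colim_k\colim_m\big(N\Fun([k]\times[m],A)\big)^\gp,
\]
which becomes the first map after we exchange the colimits. This proves the claim. It follows that the full inclusion $\Mach(\Bb)\subset\Fun(\Bb,\CAlg^\cn)$ factors, up to equivalence, through the contractible groupoid $\Mach(\Gg)$. Hence $\Mach(\Bb)$ is a contractible groupoid as well.

\emph{The ordinary category.} Let $S$ be the class of maps inverted by $K$. The category of isomorphisms in $A$ is a cotensor of $A$ by $\Delta^1$ for the enrichment of $\Bb$ in nerves of groupoids, and the diagonal map from $A$ into it belongs to $S$. Under these conditions, $\Biperm[S^{-1}]\to\Bb[S^{-1}]$ is an equivalence by the dual of \cite[Proposition~1.3.4.7]{HA}. All machines and their underlying space-valued functors invert $S$, so $\Mach(\Biperm)\simeq\Mach(\Bb)$.
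\end{proof}

\begin{remark}\label{rem:compatible}
Suppose that a machine $E$, on either kind of input, comes with a preferred equivalence $\theta$ from the group completion to $\Omega^\infty E$, and that $\theta$ preserves the classes of $0$ and $1$. Then the unique equivalence from the standard machine to $E$ induces $\theta$ up to natural homotopy. Indeed, the two differ by a natural automorphism of the group completion fixing these classes. The reductions in the proofs of Theorems~\ref{thm:rig} and~\ref{thm:biperm}, applied to space-valued functors, show that its homotopy class is determined by the corresponding automorphism of $\Omega^\infty\colon\CAlg^\cn\to\Spc$. The latter is given by a polynomial in $\mathbb Z[x]$ that is invertible under composition and fixes $0$ and $1$, hence by $x$.
\end{remark}

We can now compare the classical constructions. We regard their outputs as objects of $\CAlg$ through the usual equivalences between models of $E_\infty$-ring spectra.

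\begin{corollary}\label{cor:compare}
The functors $\Biperm\to\CAlg$ of May \cite{May82,May09} and of Elmendorf--Mandell \cite{EM} are naturally equivalent to each other and to the functor $K$ of Construction~\ref{constr:K}. In each case, the space of natural equivalences is contractible.
\end{corollary}
\begin{proof}
As shown in the cited papers, both functors lift the connective $K$-theory spectrum of the permutative category $(A,\oplus)$, whose underlying space is naturally $\Omega B(|A|,\oplus)$. They are therefore machines, and Theorem~\ref{thm:biperm} applies.
\end{proof}

\section{Rigidity of categories of algebras}\label{sec:algebras}
We finish by applying Theorem~\ref{thm:rigid} over an arbitrary, possibly nonconnective base. The case $R=R'=\mathbb S$ shows that the equivalences between models used in Corollary~\ref{cor:compare} are themselves unique.

\begin{theorem}\label{thm:algebras}
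For $E_\infty$-rings $R$ and $R'$, restriction of scalars defines an equivalence from the space of equivalences $R'\to R$ to the space of equivalences $\CAlg_R\to\CAlg_{R'}$.
\end{theorem}
\begin{proof}
The forgetful functors $O\colon\CAlg_R\to\CAlg$ and $O'\colon\CAlg_{R'}\to\CAlg$ are corepresentable left fibrations. Equivalences $R'\to R$ thus correspond to equivalences $\CAlg_R\to\CAlg_{R'}$ over $\CAlg$. So we have to show that for every equivalence $F\colon\CAlg_R\to\CAlg_{R'}$, the functor $\Psi=O'F$ is uniquely equivalent to $O$. By Theorem~\ref{thm:rigid}, any natural equivalence of the underlying $E_1$-rings will suffice.

The functor $M\mapsto R\oplus M$ exhibits $\Mod_R$ as the category of spectrum objects in augmented $R$-algebras (\cite{BM}, \cite[\S7.3.4]{HA}). Hence $F$ induces an equivalence $f\colon\Mod_R\to\Mod_{R'}$ with $F(R\oplus M)\simeq R'\oplus fM$. For $(B,M)\in\Mm$, the functor $F$ preserves the pullback $R\oplus M\simeq R\times_B(B\oplus M)$, so that $\partial\Psi(B,M)\simeq fM$ naturally. It also preserves the coproduct $B\oplus B\simeq B\otimes_R(R\oplus R)$. Writing $L=fR$, we conclude that the map $(R,R)\to(B,B)$ induces a natural equivalence of $FB$-modules
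\begin{equation}\label{eq:free}
FB\otimes_{R'}L\simeq\partial\Psi(B,B),
\end{equation}
whose target has underlying $R'$-module $fB$.

Apply \eqref{eq:free} to the augmentation $R\oplus M\to R$ and pass to fibers. This gives $fM\otimes_{R'}L\simeq fM$ for every $R$-module $M$. Choosing $M$ with $fM\simeq R'$, we find that $L$ is free on one generator $\ell$. Since $f$ is an equivalence, there are natural equivalences of spectra
\[
\partial\Psi(B,M)\simeq fM\simeq\operatorname{map}_{R'}(L,fM)\simeq\operatorname{map}_R(R,M)\simeq W(B,M),
\]
under which $\ell\in\partial\Psi(R,R)$ corresponds to $1\in R$.

Let $\tau\colon\Psi\to V$ be the resulting map \eqref{eq:compare}. On underlying spectra, $\tau_B$ is given by acting on $1\in W(B,B)$, which is the image of $\ell$. By \eqref{eq:free}, this element freely generates the $FB$-module $\partial\Psi(B,B)$. Hence $\tau_B$ is an equivalence.
\end{proof}

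\end{document}
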